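\documentclass[aps,onecolumn,floats]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\vs}{\bm{\sigma}}

\begin{document}

\title{Strong and radiative decays of the $\rho$-mode doubly charmed baryons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the pion and photon decay amplitudes of the $1P$ $\rho$-mode doubly heavy baryons at the first order in $1/m_Q$ at which they do not vanish. There are three results. (i) Time reversal for a slow diquark, and the Bianchi identity for a compact one, each require the two $S$-wave pion couplings to obey $\lambda_{1/2}=-2\lambda_{3/2}$. The ratio of the reduced widths is therefore 4, instead of the previously proposed value 1. (ii) In the chiral quark model with Breit--Fermi forces, a sum rule ties these couplings to the ground-state hyperfine splitting. At finite excitation energy we prove two-sided bounds for every confining potential that is increasing and concave in the squared distance. With standard inputs they give $0.68$--$1.8$ MeV for $\Xi_{cc}(1/2^-)\to\Xi_{cc}\pi$ and $0.21$--$0.58$ MeV for $\Xi_{cc}(3/2^-)\to\Xi_{cc}^*\pi$. (iii) The photon amplitude contains an induced $E1$ term of the same order as the term retained so far. For harmonic confinement it raises the radiative $\Xi_{cc}$ widths by factors of 2 to 14 and makes them charge dependent. The $\Omega_{cc}$ partners then have widths of $3$--$4$ keV, of which only about $2\%$ or less is $\pi^0$ emission.
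\end{abstract}

\maketitle

\section{Introduction}

The LHCb Collaboration discovered the $\Xi_{cc}^{++}$ in 2017~\cite{LHCb1}, and completed the ground-state triplet in 2026 by observing the $\Xi_{cc}^{+}$ and the $\Omega_{cc}^{+}$~\cite{LHCb2,LHCb3}. Their lowest orbital excitations are expected to be the $\rho$-mode states with $J^P=1/2^-$ and $3/2^-$ (Table~\ref{mass}). In these states the $cc$ pair is a spin singlet in a $P$ wave. In the ground doublet it is a spin triplet in an $S$ wave, so every decay to that doublet must flip a charm spin.

These decays have been treated in several ways. Xiao {\it et al.}~\cite{Xiao} used unmixed oscillator states in the chiral quark model. They found no pion emission, and radiative widths of $0.15$ and $1.43$ keV that do not depend on the light flavor. The pion amplitude also vanishes in later spectator calculations~\cite{Xiao2,He,Shu,Ortiz}, and small radiative widths were obtained in Ref.~\cite{Lu}. Eakins and Roberts~\cite{ER} included configuration mixing numerically for one Hamiltonian, and found pion widths of $0.658$ and $0.297$ MeV in the $^3P_0$ model.

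In effective field theory, Hu and Mehen~\cite{HM} introduced two unknown $S$-wave pion couplings, $\lambda_{1/2}$ and $\lambda_{3/2}$. Mehen~\cite{Mehen} argued that they become equal in the heavy-quark limit, and estimated widths of $12$--$28$ MeV. The coupling is also a free parameter in the coupled-channel study of Ref.~\cite{Yan}. These three works expect isospin-violating widths of a few keV for the $\Omega_{cc}$ partners.

Here we determine the ratio of the two couplings from symmetry, and find that it differs from that of Ref.~\cite{Mehen}. We then calculate all leading-order pion and photon amplitudes in the chiral quark model~\cite{MG}. The mixing with the whole tower of $\lambda$-mode (light-quark) excitations is summed without choosing a confining potential. Hyperfine mixing is known to matter for the radiative decays of ground-state $bc$ baryons~\cite{AHN,Branz}, but to our knowledge it has not been included in those of the $\rho$ modes.

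Section~\ref{model} sets up the interaction and the transition operators. Section~\ref{results} contains the derivations and the widths, and Sec.~\ref{suma} is a summary.

\begin{table}[h]
\caption{\label{mass} Masses from Ref.~\cite{Ebert}, as used in Ref.~\cite{Xiao}, with the measured $\Xi_{cc}$ mass. $\Delta$ is the ground-state hyperfine splitting. $\omega$ and $\epsilon$ are the spin-averaged $1P_\rho$ and $1P_\lambda$ excitation energies. These entries are in MeV. The last three columns are the upper limits in Eq.~(\ref{bounds}).}
\begin{tabular}{c|cccc|ccc|ccc}\hline\hline
 & $1/2^+$ & $3/2^+$ & $1P_\rho\,1/2^-$ & $1P_\rho\,3/2^-$ & $\Delta$ & $\omega$ & $\epsilon$ & $A_{\max}$ & $B_{\max}$ & $C_{\max}$\\ \hline
$\Xi_{cc}$ & 3621 & 3727 & 3838 & 3959 & 106 & 227 & 447 & 0.320 & 0.162 & 0.207\\
$\Omega_{cc}$ & 3778 & 3872 & 4002 & 4102 & 94 & 228 & 442 & 0.290 & 0.149 & 0.210\\
$\Xi_{bb}$ & 10202 & 10237 & 10368 & 10408 & 35 & 169 & 438 & 0.0939 & 0.0362 & 0.0407\\ \hline\hline
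\end{tabular}
\end{table}

\section{Chiral quark model}\label{model}

Let $\mathbf r=\mathbf r_1-\mathbf r_2$ be the separation of the heavy quarks, and let $\mathbf S_\pm=\mathbf S_1\pm\mathbf S_2$ be the sum and difference of their spins. The light quark has mass $m$, Pauli matrices $\vs$, momentum $\mathbf p$, and position $\mathbf x$ relative to the center of mass of the diquark.

We work to first order in $1/m_Q$ and in $\mathbf r$, counting $\dot{\mathbf r}\sim\omega\mathbf r$. The light quark is nonrelativistic, so terms of relative order $\epsilon/m$ and $\omega/m$ are dropped. We do not expand in $\omega/\epsilon$, and assume only that $\omega<\epsilon$.

The unperturbed Hamiltonian is
\begin{equation}
H_0=H_{QQ}+H_q,\qquad H_q=\frac{\mathbf p^2}{2m}+U(x),\qquad U=2V+U_s,\qquad V=-\frac{\kappa}{x},
\end{equation}
where $\kappa=2\alpha_s/3$ and $H_{QQ}$ contains an arbitrary central potential. The scalar confining potential $U_s$ is finite at the origin and satisfies
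\begin{equation}\label{class}
U_s'(x)\ge0,\qquad U_s'(x)/x\ \ \text{nonincreasing}.
\end{equation}
Thus $U$ is an increasing, concave function of $x^2$. Linear and harmonic confinement are both included. We denote the ground state of $H_q$ by $\phi(x)>0$ and its energy by $E_0$.

The heavy--light Breit--Fermi terms~\cite{DGG} that contain a heavy spin, including the Thomas term of $U_s$, are
\begin{equation}\label{BF}
\sum_{i=1,2}\mathbf S_i\cdot\Big[\mathbf b-\frac{\nabla(V-U_s/2)\times\mathbf p_i}{2m_Q^2}\Big]_{\mathbf r_3-\mathbf r_i},\qquad
\mathbf b=\frac{\nabla V\times\mathbf p+\frac12\big[\vs\nabla^2V-\nabla(\vs\cdot\nabla V)\big]}{m\,m_Q}.
\end{equation}
At $\mathbf r=0$ their ground-state average is $\Delta\,\mathbf S_+\cdot\vs/3$. The hyperfine splitting is therefore
\begin{equation}\label{hf}
\Delta=\frac{4\pi\kappa\,\phi^2(0)}{m\,m_Q}.
\end{equation}

Singlet--triplet transitions come from the terms linear in $\mathbf S_-$. Define
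\begin{equation}
\mathbf a=\mathbf r\times\mathbf S_-,\qquad
t_{kl}=\tfrac12(r_kS_{-l}+r_lS_{-k})-\tfrac13\delta_{kl}\,\mathbf r\cdot\mathbf S_-,\qquad
\mathbf d=-\frac{\dot{\mathbf a}}{8m_Q},
\end{equation}
where a dot means $i[H_0,\,\cdot\,]$. The boost generator of the heavy pair is $\sum_i(m_Q\mathbf r_i-\mathbf S_i\times\mathbf p_i/2m_Q)$, so its midpoint is displaced from its center of mass by $\mathbf d$~\cite{BP,KF}. Using the true center of mass removes the $\mathbf S_-$ term from the heavy--heavy spin--orbit force and replaces $U(\mathbf x)$ by $U(\mathbf x-\mathbf d)$. The spin--orbit term of Eq.~(\ref{BF}) contributes $\mathbf d\cdot\nabla(2V-U_s)$. The complete spin-flip interaction is then
\begin{equation}\label{W}
W=W_1-\mathbf d\cdot\nabla(U+U_s),\qquad
W_1=-\tfrac12S_{-j}\,r_k\,\partial_kb_j+2\,\mathbf d\cdot\nabla V,
\end{equation}
where $\partial_k$ acts on $V$ only.

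A pion of energy $\omega$ and momentum $\mathbf q$ couples to the axial current of the light quark. With the gauge-covariant velocity $\mathbf v=i[H_0+W,\mathbf x]$, the parity-changing amplitude and the width are
\begin{equation}\label{Mpi}
\mathcal M=\big\langle\,\omega\,\vs\cdot\mathbf v+i(\vs\cdot\mathbf q)(\mathbf q\cdot\mathbf x)\big\rangle,\qquad
\Gamma_\pi=I\,\frac{g_A^2\,q}{2\pi f_\pi^2}\frac{M_f}{M_i}\,\overline{|\mathcal M|^2}.
\end{equation}
Here $\langle O\rangle\equiv\langle f|O|i\rangle$, and the bar sums over final and averages over initial spins. For $\Xi_{QQ}$ the flavor factor is $I=3/2$. For $\Omega_{QQ}$ it is $I=2\theta^2/3$, where $\theta=0.01$ is the $\pi^0$--$\eta$ mixing angle~\cite{HM}.

The heavy quarks couple to the photon through their charges, the Pauli term $-(e_Q/2m_Q)S_{-j}r_k\partial_kB_j$, and the spin--orbit term $-(e_Q/4m_Q)\,\dot{\mathbf a}\cdot\mathbf E$. The antisymmetric part of the Pauli term is $-(e_Q/4m_Q)\,\mathbf a\cdot\partial_t\mathbf E$, which combines with the spin--orbit term into a total time derivative. Including the charge of the light quark, we are left with
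\begin{equation}
H_\gamma=-(\bar e\,\mathbf x+2e_Q\mathbf d)\cdot\mathbf E-\frac{e_Q}{2m_Q}t_{kl}\,\partial_kB_l,\qquad
\bar e=\frac{2m_Qe_q-2me_Q}{2m_Q+m}.
\end{equation}
The recoil part of $\bar e$ is formally of higher order. We keep it because it is purely kinematic and is sizable for charm. For photon momentum $k$, angular integration gives
\begin{equation}\label{Gg}
\Gamma_\gamma=\frac{4\alpha k^3}{3}\frac{M_f}{M_i}\Big[\,\overline{|\langle\bar e\,\mathbf x+2e_Q\mathbf d\rangle|^2}
+\frac{3}{10}\Big(\frac{e_Qk}{2m_Q}\Big)^2\,\overline{|\langle t_{jl}\rangle|^2}\,\Big].
\end{equation}

Both diquark states have angular momentum one. In Cartesian bases, $\langle{}^3S_1,c|S_{-j}r_k|{}^1P_1,b\rangle=r_0\delta_{cj}\delta_{bk}$. Let $\mathbf j$ be the spin-one matrices, and put $Q_{kl}=\frac12\{j_k,j_l\}-\frac23\delta_{kl}$. Between the two diquark states we may then substitute
\begin{equation}\label{dq}
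\mathbf a\to-ir_0\,\mathbf j,\qquad t_{kl}\to-r_0Q_{kl},\qquad \mathbf d\to\frac{\omega r_0}{8m_Q}\,\mathbf j,\qquad r_0^2=\frac{f}{m_Q\omega}.
\end{equation}
The Thomas--Reiche--Kuhn (TRK) sum rule gives $f\le1$ for the oscillator strength, with equality for a harmonic diquark. The operator $Z=\vs\cdot\mathbf j$ has eigenvalues $z_{1/2}=-2$ and $z_{3/2}=1$ on baryons of spin $1/2$ and $3/2$.

Following Ref.~\cite{Xiao}, we use $m_{u,d}=330$ MeV, $m_s=450$ MeV, $m_c=1480$ MeV, $f_\pi=132$ MeV and $g_A=0.557$ (called $\delta$ there). We also take $m_b=4880$ MeV~\cite{Ebert} and $m_\pi=138$ MeV ($135$ MeV for $\Omega_{cc}$). All widths are proportional to $f$ and are quoted for $f=1$. Branching fractions do not depend on it.

\section{Calculations and Results}\label{results}

\subsection{The ratio of the pion couplings}\label{ratio}

The couplings of Ref.~\cite{HM} are normalized so that the $S$-wave width for $J^-\to J^+\pi$ is $I\lambda_J^2E_\pi^2qM_f/(2\pi f_\pi^2M_i)$. The $S$-wave amplitude is a rotational scalar on the product of spin one and spin one-half. It is therefore a combination of the unit matrix and $Z$. Reference~\cite{Mehen} kept the unit matrix. We show that at order $1/m_Q$ its coefficient vanishes in each of two independent limits, so that
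\begin{equation}\label{m2}
\lambda_{1/2}=-2\,\lambda_{3/2}.
\end{equation}
Neither argument uses the quark model.

{\it A slow diquark of any size.} Let $\omega$ be small compared with the excitation energies of the light degrees of freedom. These then stay in their lowest Born--Oppenheimer doublet~\cite{ST}, on which $\vs$ acts. At lowest order in derivatives, an $S$-wave pion couples through $A^0O$, where $A^0\propto\partial_t\pi$ and $O$ is a Hermitian function of $\mathbf r$ and the spins. Dependence on $\dot{\mathbf r}$ costs a further power of $\omega$.

By isospin it suffices to consider the neutral component of $A^0$. It transforms like an axial charge density, which is odd under parity and even under time reversal. The same must hold for $O$. At order $1/m_Q$ the spin-flip part of $O$ is linear in $\mathbf S_-$. Up to functions of $|\mathbf r|$, the only such scalars that are odd in $\mathbf r$ are
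\begin{equation}
\mathbf r\cdot\mathbf S_-\qquad\text{and}\qquad \vs\cdot(\mathbf r\times\mathbf S_-).
\end{equation}
The first gives the unit matrix, but it is odd under time reversal and so is excluded. The second gives $Z$.

{\it A compact antitriplet diquark at any $\omega$.} To first order in $\mathbf r$, the chromomagnetic spin-flip operator is proportional to $S_{-j}r_kD_kB_j$, where $\mathbf B$ is now the gluon field. Its part of rank zero in the diquark variables is $\frac13(\mathbf r\cdot\mathbf S_-)\,\mathbf D\cdot\mathbf B$, which vanishes by the Bianchi identity. The chromoelectric terms contain $\dot{\mathbf r}\times\mathbf S_-$, which has rank one. So the unit matrix is again absent.

A violation of Eq.~(\ref{m2}) at this order thus needs both a nonadiabatic correction and a higher order of the multipole expansion, such as a virtual color-sextet pair.

\subsection{A sum rule for the pion coupling}

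We now return to the model of Sec.~\ref{model}, and write $P$-wave functions of the light quark as $x_lh(x)\phi(x)$. The integral $\int d^3x\,x_lh\phi^2\,\partial_i\partial_j\partial_kV$ is an isotropic tensor symmetric in $i,j,k$. It therefore equals $c\,(\delta_{li}\delta_{jk}+\delta_{lj}\delta_{ik}+\delta_{lk}\delta_{ij})$. Contracting $i$ with $j$ and using $\nabla^2V=4\pi\kappa\delta^3(\mathbf x)$ gives $c=-4\pi\kappa h(0)\phi^2(0)/5$. The $\vs$-dependent part $W_\sigma$ of $W$, which contains both the contact and the tensor force, then obeys
\begin{align}
\langle x_lh\phi|W_\sigma|\phi\rangle&=\Delta\,h(0)\,X_l,\label{X}\\
X_l&=\tfrac1{20}\big[4(\mathbf S_-\cdot\vs)r_l-(\mathbf S_-\cdot\mathbf r)\sigma_l-(\mathbf r\cdot\vs)S_{-l}\big]
=\tfrac18(\vs\times\mathbf a)_l+\tfrac3{20}t_{lk}\sigma_k .\nonumber
\end{align}
Note that $\sigma_lX_l=-X_l\sigma_l=\frac i4\vs\cdot\mathbf a$.

Take the matrix element of the identity
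\begin{equation}
i[H_0+W,\vs\cdot\mathbf x]=\vs\cdot\mathbf v+i[W_\sigma,\sigma_l]\,x_l
\end{equation}
between the perturbed eigenstates. The left side gives $-i\omega\langle\vs\cdot\mathbf x\rangle$. The last term is already of first order, so it follows from Eq.~(\ref{X}) with $h=1$ and equals $i\Delta[X_l,\sigma_l]=\frac12\Delta\,\vs\cdot\mathbf a$. With Eq.~(\ref{dq}) we obtain
\begin{equation}\label{SR}
\langle\vs\cdot\mathbf v\rangle=\tfrac i2\,\Delta\,r_0Z-i\omega\langle\vs\cdot\mathbf x\rangle .
\end{equation}
For a soft pion, $\omega\to0$ at fixed $r_0$, Eqs.~(\ref{Mpi}) and (\ref{SR}) give
\begin{equation}\label{soft}
|\lambda_{1/2}|=2|\lambda_{3/2}|=g_A\,\Delta\,r_0 .
\end{equation}
The light-quark mass, $\alpha_s$ and the confining potential enter only through the observable $\Delta$.

\subsection{The amplitudes at finite excitation energy}

On $P$ waves, $(H_q-E_0)\,x_lh\phi=x_l\phi\,\mathcal Lh$, where
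\begin{equation}\label{L}
\mathcal Lh=-\frac{(x^4\phi^2h')'}{2mx^4\phi^2}+\eta h,\qquad \eta(x)=-\frac{\phi'}{mx\phi}.
\end{equation}
Equivalently, $2mx\phi^2\mathcal Lh=-(x\phi^2h')'-3\phi^2h'-(\phi^2)'h$. Integration gives
\begin{equation}\label{id}
2m\int_0^\infty x\phi^2\,\mathcal Lh\,dx=3\phi^2(0)h(0)+2\int_0^\infty(\phi^2)'h\,dx .
\end{equation}

Let $\psi_{nl}=x_lh_n\phi$ be the normalized eigenstates, with $\mathcal Lh_n=\epsilon_nh_n$ and $\epsilon_1=\epsilon$. Put $\Lambda=-\mathbf a\cdot\nabla V/4m_Q$. Then $2\mathbf d\cdot\nabla V=i[H_0,\Lambda]+i\mathbf a\cdot[H_q,\nabla V]/4m_Q$. Between $\phi$ and $\psi_{nl}$, the last commutator and the $\nabla V\times\mathbf p$ term of $W_1$ together give
\begin{equation}
\frac{i\pi\kappa\,a_l}{3mm_Q}\Big[m\epsilon_n\int_0^\infty x\phi^2h_n\,dx-\int_0^\infty(\phi^2)'h_n\,dx\Big]=\frac i8\,\Delta\,h_n(0)\,a_l ,
\end{equation}
by Eqs.~(\ref{id}) and (\ref{hf}). Adding Eq.~(\ref{X}), we find
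\begin{equation}\label{contact}
\langle\psi_{nl}|\,W_1-i[H_0,\Lambda]\,|\phi\rangle=\Delta\,h_n(0)\big(X_l+\tfrac i8a_l\big).
\end{equation}
Thus $W_1$ acts as a contact interaction. Its $\mathbf a$-dependent part is the color analog of a nuclear anapole moment acting on an atomic electron~\cite{FK}.

The term $i[H_0,\Lambda]$ changes the matrix element of an operator $O$ by $i\langle[\Lambda,O]\rangle$. This vanishes for $O=\Sigma x_l$, where $\Sigma$ is any matrix in the light spin. First-order perturbation of both the initial and the final state therefore gives
\begin{equation}\label{master}
\langle\Sigma x_l\rangle=-\Delta\Big[R(\omega)\,\Sigma\big(X_l+\tfrac i8a_l\big)+R(-\omega)\big(X_l-\tfrac i8a_l\big)\Sigma\Big]+K\,\Sigma\,d_l ,
\end{equation}
with
\begin{equation}\label{RK}
R(E)=\sum_n\frac{h_n(0)\langle\phi|x_z|\psi_{nz}\rangle}{\epsilon_n-E}=[G(E)1](0),\qquad
K=\sum_n\frac{2\epsilon_n\langle\phi|x_z|\psi_{nz}\rangle\langle\psi_{nz}|\partial_z(U+U_s)|\phi\rangle}{\epsilon_n^2-\omega^2}.
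\end{equation}
Here $G(E)=(\mathcal L-E)^{-1}$ acts on the constant function, as in the Dalgarno--Lewis method~\cite{DL}. The potential now enters only through three dimensionless numbers,
\begin{equation}
A=\tfrac12\Delta\,[R(\omega)+R(-\omega)],\qquad B=\tfrac12\Delta\,[R(\omega)-R(-\omega)],\qquad C=\frac{\omega K}{2m_Q}.
\end{equation}
Setting $\Sigma=1$ and $\Sigma=\sigma_k$ in Eq.~(\ref{master}) yields
\begin{align}
\langle x_l\rangle&=\frac{r_0}{4}\Big[A\Big(i(\vs\times\mathbf j)_l+\tfrac65Q_{lk}\sigma_k\Big)-(B-C)\,j_l\Big],\label{x1}\\
\langle\vs\cdot\mathbf x\rangle&=-\frac{r_0}{4}(3B-C)\,Z,\label{x0}\\
\langle\sigma_zx_z-\tfrac13\vs\cdot\mathbf x\rangle&=r_0\Big[\tfrac3{10}A\,Q_{zz}+\tfrac3{20}B\,[Z,Q_{zz}]+\tfrac14C\big(\sigma_zj_z-\tfrac13Z\big)\Big].\label{x2}
\end{align}

It remains to project on the baryon spins $J_i$ and $J_f$. We use $i\vs\times\mathbf j=-[Z,\mathbf j]$ and $Q_{lk}\sigma_k=\frac12\{Z,j_l\}-\frac23\sigma_l$. The total spin $\mathbf j+\vs/2$ does not connect different $J$. Hence for $J_i\neq J_f$ we have $\vs=-2\mathbf j$ and $\sigma_zj_z-Z/3=-Q_{zz}$. Within $J=1/2$, $\vs=-\mathbf j/2$. Within $J=3/2$, $\vs=\mathbf j$ and $\sigma_zj_z-Z/3=2Q_{zz}$. Equation~(\ref{x1}) then reduces to $\frac14r_0(NA-B+C)j_l$, and Eq.~(\ref{x2}) to $r_0DQ_{zz}$, with $N$ and $D$ given in Table~\ref{coef}.

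\begin{table}[h]
\caption{\label{coef} Spin coefficients. The weights are defined by $\overline{|\mathbf j|^2}=w_1$ and $\overline{|Q_{kl}|^2}=5w_2/3$, so that $\overline{|Q_{zz}|^2}=2w_2/9$. They follow from the projection theorem, $\mathbf j^2=2$ and $Q_{kl}Q_{kl}=5/3$.}
\begin{tabular}{c|cccc}\hline\hline
$J_i^P\to J_f^P$ & ~$w_1$~ & ~$w_2$~ & ~$N$~ & $D$\\ \hline
$1/2^-\to1/2^+$ & $4/3$ & $0$ & $-2$ & $\cdots$\\
$1/2^-\to3/2^+$ & $2/3$ & $1$ & $-2$ & $3A/10+9B/20-C/4$\\
$3/2^-\to1/2^+$ & $1/3$ & $1/2$ & $4$ & $3A/10-9B/20-C/4$\\
$3/2^-\to3/2^+$ & $5/3$ & $1/2$ & $2/5$ & $3A/10+C/2$\\ \hline\hline
\end{tabular}
\end{table}

By Eq.~(\ref{SR}), the $S$-wave part of $\mathcal M$ is $\frac i2\omega\Delta r_0Z-i(\omega^2-q^2/3)\langle\vs\cdot\mathbf x\rangle$. With $q^2=\omega^2-m_\pi^2$ and Eq.~(\ref{x0}), the couplings are, up to a common phase,
\begin{equation}\label{lam}
\lambda_J=\tfrac12z_J\,g_A\Delta\,r_0\,F,\qquad F=1+\frac{2\omega^2+m_\pi^2}{6\,\omega\Delta}\,(3B-C).
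\end{equation}
This confirms Eq.~(\ref{m2}) at finite $\omega$. The complete leading-order widths are
\begin{align}
\Gamma_\pi&=\frac{I\,q}{2\pi f_\pi^2}\frac{M_f}{M_i}\Big[\delta_{J_iJ_f}\lambda_{J_i}^2E_\pi^2+\tfrac29w_2\,(g_Ar_0D)^2q^4\Big],\label{Gpi}\\
\Gamma_\gamma&=\frac{\alpha r_0^2k^3}{12}\frac{M_f}{M_i}\Big\{w_1\Big[\bar e\,(NA-B+C)+\frac{e_Qk}{m_Q}\Big]^2+2w_2\Big(\frac{e_Qk}{m_Q}\Big)^2\Big\}.\label{Ggam}
\end{align}
At this order $E_\pi=k=\omega$. In the numerical evaluation we compute $A$, $B$, $C$ and $F$ at the spin-averaged $\omega$, and take $E_\pi$, $q$ and $k$ from the two-body kinematics of each channel.

As a check, setting $\bar e=0$ in Eq.~(\ref{Ggam}) leaves only radiation by the heavy quarks, which is the mechanism of Ref.~\cite{Xiao}. With the diquark size used there, $r_0=1/(0.66\ \text{GeV})$, we obtain total $\Xi_{cc}$ widths of $0.16$ and $1.6$ keV. That reference, which keeps the full photon plane wave, has $0.15$ and $1.43$ keV. Since $A$, $B$ and $C$ are all $O(1/m_Q)$, the $\bar e$ term is of the same order as this mechanism.

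\subsection{The effect of the confining potential}

For every potential that satisfies Eq.~(\ref{class}),
\begin{equation}\label{bounds}
\frac{\Delta}{\bar\epsilon}\le A\le\frac{\Delta\,\epsilon}{\epsilon^2-\omega^2},\qquad
0\le B\le\frac{\Delta\,\omega}{\epsilon^2-\omega^2},\qquad
\frac{\omega}{2m_Q}\le C\le\frac{\omega}{m_Q}\frac{\epsilon^2}{\epsilon^2-\omega^2},
\end{equation}
and $B\le A$. Here $\bar\epsilon=\langle U'\rangle_\phi/\langle1/x\rangle_\phi$ is a ratio of ground-state averages. The three upper limits are reached together when the wave functions are those of a harmonic $U_s$, with one-gluon exchange treated as a perturbation. We call this the oscillator limit.

The proof uses sign-change arguments of the kind described in Ref.~\cite{GM}. It also uses the standard fact that a Sturm--Liouville Green function is positive below the lowest eigenvalue. Thus $G(E)$ preserves positivity for $E<\epsilon$.

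First, $\eta$ is positive and nonincreasing. The function $x^2\phi'$ vanishes at $0$ and $\infty$, and its derivative $2mx^2(U-E_0)\phi$ changes sign once, from negative to positive. Hence $\phi'<0$ and $\eta>0$. The Schr\"odinger equation reads $x\eta'+3\eta-mx^2\eta^2=2(E_0-U)$. For a constant $c>0$, the function $Y=x^3\phi\,e^{-mcx^2/2}(\eta-c)$ vanishes at $0$ and $\infty$ and satisfies
\begin{equation}
Y'=x^2\phi\,e^{-mcx^2/2}\big[\,2(E_0-U)-3c+mc^2x^2\,\big].
\end{equation}
If $\eta(x_1)<c<\eta(x_2)$ for some $x_1<x_2$, then $Y'$ would be negative, positive and negative at three successive points. This is impossible, because the bracket is convex in $x^2$.

Second, the positive functions $h_1$ and $h_*=G(0)1$ are nondecreasing. For either function, $P=x^4\phi^2h'$ vanishes at $0$ and $\infty$. By Eq.~(\ref{L}), $P'$ has the sign of $\eta-\epsilon$ for $h_1$, and of $\eta h_*-1$ for $h_*$. Suppose that $h'<0$ on some maximal interval. Then $P$ vanishes at its ends, and inside it $P'$ can change sign only from positive to negative. This gives $P\ge0$ on the interval, a contradiction.

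Third, it follows that $0<1\le h_1(x)/h_1(0)$. Applying $G(\pm\omega)$ and $G(\omega)G(-\omega)$ to this inequality and setting $x=0$ gives
\begin{equation}
0\le R(\pm\omega)\le\frac1{\epsilon\mp\omega},\qquad 0\le[G(\omega)G(-\omega)1](0)\le\frac1{\epsilon^2-\omega^2}.
\end{equation}
Since $G(\omega)-G(-\omega)=2\omega G(\omega)G(-\omega)$, these inequalities give the upper bound on $A$, both bounds on $B$, and $B\le A$.

Fourth, $G(\omega)+G(-\omega)-2G(0)=2\omega^2G(\omega)G(0)G(-\omega)$ preserves positivity, so $A\ge\Delta\,h_*(0)$. Insert $h_*$ in Eq.~(\ref{id}) and use $(\phi^2)'<0$ and $h_*\ge h_*(0)$. The result is $2m\int_0^\infty x\phi^2dx\le\phi^2(0)h_*(0)$. With the identity $4\pi\phi^2(0)=2m\langle U'\rangle_\phi$~\cite{QR}, this becomes $h_*(0)\ge1/\bar\epsilon$.

Finally, positivity of $G(\pm\omega)$ makes $K$ an increasing linear functional of the radial force $(U+U_s)'$ in Eq.~(\ref{RK}). This force lies between $U'$ and $2U'$. For the force $U'$, the equation of motion gives $\langle\psi_{nz}|\partial_zU|\phi\rangle=m\epsilon_n^2\langle\psi_{nz}|x_z|\phi\rangle$. The sum then becomes $\sum_nf_n\epsilon_n^2/(\epsilon_n^2-\omega^2)$, where $f_n\ge0$ and $\sum_nf_n=1$ by the TRK sum rule. Hence $1\le K\le2\epsilon^2/(\epsilon^2-\omega^2)$, which completes the proof.

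For a linear potential, the virial theorem and the known levels~\cite{QR} give $\bar\epsilon\le\langle U'\rangle_\phi\langle x\rangle_\phi=2E_0/3<1.53\,\epsilon$.

\subsection{The doubly charmed states}

Table~\ref{widths} follows by substituting the entries of Table~\ref{mass} in Eqs.~(\ref{lam})--(\ref{bounds}).

\begin{table}[h]
\caption{\label{widths} Leading-order partial widths in keV, in the oscillator limit. $\mathcal B$ and $\mathcal B^*$ denote the $1/2^+$ and $3/2^+$ ground states. The parentheses give the limits implied by Eq.~(\ref{bounds}) for all potentials in the class~(\ref{class}).}
\begin{tabular}{c|cccc|c}\hline\hline
State & $\mathcal B\pi$ & $\mathcal B^*\pi$ & ~$\mathcal B\gamma$~ & ~$\mathcal B^*\gamma$~ & Total width in Ref.~\cite{Xiao}\\ \hline
$\Xi_{cc}^{++}(1/2^-)$ & 1520 (680--1800) & closed & 0.71 & 0.09 & 0.15\\
$\Xi_{cc}^{+}(1/2^-)$ & 1520 (680--1800) & closed & 2.7 & 0.16 & 0.15\\
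$\Xi_{cc}^{++}(3/2^-)$ & 2.4 ($\le17$) & 490 (210--580) & 12 & 1.3 & 1.43\\
$\Xi_{cc}^{+}(3/2^-)$ & 2.4 ($\le17$) & 490 (210--580) & 4.6 & 0.22 & 1.43\\
$\Omega_{cc}^{+}(1/2^-)$ & 0.059 (0.025--0.072) & closed & 2.7 & 0.24 & $\le0.5$\\
$\Omega_{cc}^{+}(3/2^-)$ & $<0.001$ & 0.017 (0.007--0.020) & 4.0 & 0.20 & $\le3.0$\\ \hline\hline
\end{tabular}
\end{table}

For $\Xi_{cc}$ the bounds give $0.825\le F\le1.35$, with $F=1.24$ in the oscillator limit. Hence
\begin{equation}
0.084\le|\lambda_{1/2}|\le0.137,\qquad 0.042\le|\lambda_{3/2}|\le0.069 .
\end{equation}
These values are well below the range $1/3$--$1/2$ used in Ref.~\cite{Mehen}. The widths are similar in size to those of Ref.~\cite{ER}, although the masses differ. The Hamiltonian used there has independent contact and tensor strengths, so it does not satisfy the divergence condition of Sec.~\ref{ratio}.

Maximizing Eq.~(\ref{Ggam}) over the ranges~(\ref{bounds}) gives total radiative widths below $3.8$ keV for $1/2^-$ and below $17$ keV for $3/2^-$. The radiative branching fractions are thus below $0.6\%$ and $8\%$ for the whole class of potentials. Both states decay mainly by pion emission, contrary to the conclusion drawn from unmixed states.

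The induced $E1$ amplitude interferes with the heavy-quark amplitude. The sign of the interference depends on the light flavor, since $\bar e=0.466$, $-0.434$ and $-0.465$ for $u$, $d$ and $s$. In the oscillator limit,
\begin{equation}
\frac{\Gamma[\Xi_{cc}^{+}(1/2^-)\to\Xi_{cc}^{+}\gamma]}{\Gamma[\Xi_{cc}^{++}(1/2^-)\to\Xi_{cc}^{++}\gamma]}\simeq3.8,\qquad
\frac{\Gamma[\Xi_{cc}^{+}(3/2^-)\to\Xi_{cc}^{+}\gamma]}{\Gamma[\Xi_{cc}^{++}(3/2^-)\to\Xi_{cc}^{++}\gamma]}\simeq0.38 .
\end{equation}
Without the induced term both ratios would equal one, and the total radiative widths with our inputs would be $0.21$ and $2.1$ keV.

For $\Omega_{cc}$ the $\pi^0$ widths stay below $0.1$ keV, compared with the few keV expected in Refs.~\cite{HM,Mehen,Yan}. In the oscillator limit they make up $2\%$ and $0.4\%$ of the total widths, which are $3.0$ and $4.2$ keV. Photon emission also dominates beyond this limit. For the $3/2^-$ state, the $M2$ term of Eq.~(\ref{Ggam}) alone gives about $1$ keV for any potential. For the $1/2^-$ state, Eq.~(\ref{bounds}) gives $\Gamma[\Omega_{cc}\gamma]\ge0.10$ keV whenever $\bar\epsilon\le3\epsilon$. Shifting all $\Omega_{cc}$ levels to match the measured ground-state mass, about $3.73$ GeV~\cite{LHCb3}, changes the widths by less than $1\%$.

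The quoted intervals describe only the dependence on the confining potential at leading order. They are not total uncertainties. Omitted effects include the diquark size, with $\langle r^2\rangle/4\langle x^2\rangle\simeq m\epsilon/2m_c\omega\simeq0.2$, and meson rescattering~\cite{Yan}. Relativistic light-quark corrections are also omitted, and $\epsilon/m$ is not small for constituent quarks. In addition, the pion widths scale roughly as $\Delta^2$, so the lattice value $\Delta\simeq83$ MeV~\cite{Brown} would multiply them by about $0.6$. We would therefore not claim better than a factor of about two for the absolute widths.

\subsection{The doubly bottom states}

The diquark-size parameter falls to about $0.09$ for $\Xi_{bb}$, and the bounds narrow to $0.91\le F\le1.20$. In the notation of Table~\ref{widths},
\begin{equation}
\Gamma[\Xi_{bb}(1/2^-)\to\Xi_{bb}\pi]\simeq20\ (13\text{--}22)\ \text{keV},\qquad
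\Gamma[\Xi_{bb}(3/2^-)\to\Xi_{bb}^*\pi]\simeq6\ (3.8\text{--}6.5)\ \text{keV}.
\end{equation}
These channels are only about $30$ MeV above threshold, so their widths are sensitive to the masses.

In the oscillator limit, the total radiative widths of the two states are $0.10$ and $0.12$ keV for $\Xi_{bb}^0$, and $0.01$ and $0.04$ keV for $\Xi_{bb}^-$. They are due mainly to the induced $E1$ term. The heavy-quark term alone gives $1$--$3$ eV. This agrees with the nearly vanishing widths of Ref.~\cite{Lu}, but does not reproduce the keV values listed for $\Xi_{bb}$ in Ref.~\cite{Xiao}.

\section{Summary}\label{suma}

We have obtained the pion and photon widths of the $1P$ $\rho$-mode doubly heavy baryons, Eqs.~(\ref{Gpi}) and (\ref{Ggam}), with the leading-order mixing summed over all $\lambda$-mode excitations.

The two $S$-wave pion couplings obey $\lambda_{1/2}=-2\lambda_{3/2}$. This relation holds for either a slow or a compact diquark and does not rely on the quark model. Within the model, their size is set by $g_A\Delta r_0$, and the remaining dependence on the confining potential is bounded by Eq.~(\ref{bounds}).

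For the adopted spectrum, the lowest negative-parity $\Xi_{cc}$ state has a width of about $1$ MeV and a radiative branching fraction below $1\%$. It is best sought as a narrow peak in $\Xi_{cc}^{++}\pi^-$. Its $3/2^-$ partner is about three times narrower and decays mainly to $\Xi_{cc}^*\pi$. For the corresponding $\Omega_{cc}$ states the dominant channel is $\Omega_{cc}^+\gamma$.

\end{document}
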